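\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RPC}{\textsf{RPC}}
\newcommand{\CV}{\mathsf{CV}}
\newcommand{\agr}{\mathsf{agr}}
\newcommand{\cG}{\mathcal{G}}

\title{\textbf{Deterministic Replacement Path Covering by Doubling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(L,f)$-replacement path covering of a graph is a family of subgraphs such that, after any $f$ edge failures, each shortest path with at most $L$ edges survives in some member that contains no failed edge. Karthik and Parter (SODA 2021) constructed small coverings deterministically, in time almost linear in the output. Their proof uses Algebraic-Geometric codes and code concatenation. Their theorem can also be derived from known cover-free families, which rest on the Porat--Rothschild derandomization of the Gilbert--Varshamov bound.

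We give a short, self-contained proof of the full theorem that needs none of these tools. The code at its center is built by repeated doubling, and each doubling step follows one greedy rule: write the letter of least weight. For a graph with $m$ edges and $b=\min\{L,f\}$, we obtain the following.
\begin{itemize}
\item For all $L$ and $f$, a covering with at most $(6Lf)^{b+1}\lceil\log m\rceil$ subgraphs. This one bound implies three of the four cases of the theorem. The remaining case follows, as before, by evaluating polynomials.
\item A running time of $O(m)$ per subgraph in every case.
\end{itemize}
\end{abstract}

\section{Introduction}

Many fault-tolerant graph algorithms run a fault-free algorithm on a small number of subgraphs, chosen so that every failure scenario is handled correctly by one of them. Weimann and Yuster \cite{WY13} sampled such subgraphs at random to build distance sensitivity oracles, and Dinitz and Krauthgamer \cite{DK11} did so to build fault-tolerant spanners. Karthik and Parter \cite{KP24} isolated the property that these algorithms need. For vertices $s,t$ of a graph $G$ and a set $F\subseteq E(G)$, any shortest $s$-$t$ path in $G\setminus F$ is called a \emph{replacement path} for $F$.

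\begin{definition}[Replacement Path Covering \cite{KP24}]
A family $\cG$ of subgraphs of $G$ is an $(L,f)$-\RPC{} if, whenever $|F|\le f$ and $P$ is a replacement path for $F$ with at most $L$ edges, some member of $\cG$ contains every edge of $P$ and no edge of $F$. The number of members is the \emph{covering value} $\CV(\cG)$.
\end{definition}

Alon, Chechik and Cohen \cite{ACC19} asked whether small coverings can be computed efficiently without randomness. The answer is the main theorem of \cite{KP24}.

\begin{theorem}[Karthik and Parter]\label{thm:KP}
There are a universal constant $\alpha$ and a deterministic algorithm with the following guarantee. Let $G$ have $m$ edges, and put $a=\max\{L,f\}$ and $b=\min\{L,f\}$. The algorithm outputs an $(L,f)$-\RPC{} $\cG$ of $G$ with
\[
\CV(\cG)\le
\begin{cases}
(\alpha cLf)^{b+1} & \text{if } a\ge m^{1/c} \text{ for a constant } c\in\mathbb N,\\
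(\alpha Lf)^{b+2}\log m & \text{if } a=m^{o(1)} \text{ and } b=\Omega(\log m),\\
(\alpha Lf)^{b+2}\log m & \text{if } a\le\log m,\\
(\alpha Lf\log m)^{b+1} & \text{otherwise.}
\end{cases}
\]
It takes time $m^{1+o(1)}\cdot\CV(\cG)$ in the second case and $m(\log m)^{O(1)}\cdot\CV(\cG)$ in the others.
\end{theorem}

The difficulty lies in constructing a code of length $O(\log m)$ for fixed $L$ and $f$, over an alphabet of size $O(Lf)$, in time almost linear in $m$. For this, \cite{KP24} concatenates Algebraic-Geometric codes \cite{GS96}, computed by the algorithm of \cite{SAKSD01}, with Reed--Solomon codes. The shortest earlier route that we know of goes instead through the cover-free families of Bshouty \cite{Bsh15}, whose code comes from a theorem of Porat and Rothschild \cite{PR11}. More recently, Bil\`o et al.\ \cite{BCCCS26} gave a derandomization without codes. It applies to small $f$ and starts from the answers to all queries $(s,t,F)$, so it does not yield Theorem~\ref{thm:KP}. Appendix~\ref{sec:comparison} compares these approaches with ours.

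\subsection{Our Contributions}

We give an elementary proof of Theorem~\ref{thm:KP}, in the following stronger form.

\begin{theorem}[$(L,f)$-\RPC]\label{thm:main}
Let $G$ have $m\ge2$ edges, and put $a=\max\{L,f\}$ and $b=\min\{L,f\}$. An $(L,f)$-\RPC{} $\cG$ of $G$ can be computed deterministically in time $O(m\cdot\CV(\cG))$, where
\begin{enumerate}
\item[(i)] $\CV(\cG)\le(6Lf)^{b+1}\lceil\log m\rceil$ for all $L$ and $f$, or
\item[(ii)] $\CV(\cG)\le(2cLf)^{b+1}$ if $a\ge m^{1/c}$ for a constant $c\in\mathbb N$.
\end{enumerate}
\end{theorem}

The contribution is the proof: a bound of the form (i) is already implicit in \cite{Bsh15}. We use only two outside facts. A nonzero polynomial of degree less than $c$ over a field has fewer than $c$ roots, and for every integer $x\ge2$ there is a prime strictly between $x$ and $2x$ (Bertrand's postulate).

\subsection{Key Techniques}

\paragraph{From codes to coverings.}
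Label the edges with words, any two of which agree in less than a $1/(Lf)$ fraction of the positions. At some position the letters of the path are then disjoint from the letters of the faults, and it suffices to try all small sets of letters. This reduction is known. For $b=1$ it is due to Kautz and Singleton \cite{KS64}, and the general case appears in \cite{Bsh15,KP24}. The use of Reed--Solomon codes \cite{RS60} for part (ii) also follows \cite{KS64,KP24}.

\paragraph{Codes by doubling.}
For part (i), we keep a set $C$ of words that is closed under bitwise XOR. We find one word $u$ that is far from all of $C$, and replace $C$ by $C\cup(u\oplus C)$. To find $u$, we give each word of $C$ a weight that doubles whenever $u$ agrees with it, and we always extend $u$ by the letter of least weight. The set grows geometrically, so the total time is almost linear in its final size.

The ingredients of this step are classical. Greedy codes go back to Gilbert \cite{Gil52} and Varshamov \cite{Var57}, and linear codes are grown one generator at a time in, for example, \cite{GHSZ02}. Finding $u$ is an easy instance of the remote point problem \cite{APY09}. The weights are the potential of Erd\H{o}s and Selfridge \cite{ES73}, a pessimistic estimator in the sense of Raghavan \cite{Rag88}.

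\section{Preliminaries}

\paragraph{Notation.}
Logarithms are to base $2$, and $[\ell]=\{1,\dots,\ell\}$. We assume $1\le L,f\le m$. This loses nothing: lowering a larger $L$ or $f$ to $m$ does not change what must be covered, does not increase either bound of Theorem~\ref{thm:main}, and preserves the hypothesis of (ii). As in \cite{KP24}, a covering is an indexed list of subgraphs, and $\CV$ is the length of the list. Each subgraph is given by its edge set. An operation on $O(\log m)$-bit integers takes unit time. Counting bit operations instead costs a factor of $(\log m)^{O(1)}$, which Theorem~\ref{thm:KP} allows.

\paragraph{Codes.}
Let $\Sigma_q=\{0,\dots,q-1\}$. For words $x,y\in\Sigma_q^\ell$, let
\[
\agr(x,y)=|\{i\in[\ell]: x_i=y_i\}|.
\]
A \emph{code} of length $\ell$ over $q$ letters is a subset of $\Sigma_q^\ell$. It has \emph{agreement less than $t$} if $\agr(x,y)<t$ for any two distinct words $x,y$ in it.

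\section{Codes with Small Agreement}

This section constructs the labels for the edges. We will apply the following theorem with $d=Lf$.

\begin{theorem}[Codes with Small Agreement]\label{thm:codes}
Let $m\ge2$ and $d\ge1$ be integers. In time $O(m\ell q)$ one can deterministically compute a code with $m$ words, of length $\ell$ over $q$ letters, with agreement less than $\ell/d$, where
\begin{enumerate}
\item[(i)] $q<6d$ and $\ell=q\lceil\log m\rceil$, or
\item[(ii)] $\ell=q<2cd$, if $d\ge m^{1/c}$ for some $c\in\mathbb N$.
\end{enumerate}
\end{theorem}

For part (i), we first find a single word that is far from a given set, and then use such words to double a code.

\begin{lemma}[Far Word]\label{lem:far}
Let $q,k\ge1$ and $\ell=qk$. Given a set $W\subseteq\Sigma_q^\ell$ with $|W|\le2^k$, one can find in time $O((|W|+q)\ell)$ a word $u\in\Sigma_q^\ell$ such that $\agr(u,w)<3k$ for all $w\in W$.
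\end{lemma}

\begin{proof}
Start with weight $1$ on every word of $W$. For $i=1,\dots,\ell$, split $W$ into $q$ classes, possibly empty, according to the $i$th letter. Let $u_i$ be the letter of a lightest class, and double the weight of every word in that class.

A lightest class carries at most a $1/q$ fraction of the total weight, so each step multiplies the total by at most $1+1/q$. The final weight of $w$ is $2^{\agr(u,w)}$, and it is at most the final total. Hence
\[
2^{\agr(u,w)}\;\le\;2^k\Bigl(1+\frac1q\Bigr)^{qk}\;<\;(2e)^k\;<\;2^{3k}.
\]
Each step takes $O(|W|+q)$ operations on integers below $2^{3k}$.
\end{proof}

\begin{lemma}[Doubling]\label{lem:double}
Let $q\ge4$ be a power of two, $k\ge1$ and $\ell=qk$. In time $O((2^k+kq)\ell)$ one can compute a code $C\subseteq\Sigma_q^\ell$ with $2^k$ words and agreement less than $3k$.
\end{lemma}

\begin{proof}
The set $\Sigma_q^\ell$ is a group under bitwise XOR, written $\oplus$, and $\agr(x,y)$ is the number of zero letters of $x\oplus y$. It therefore suffices to build a subgroup of size $2^k$ in which every nonzero word has fewer than $3k$ zero letters.

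Begin with $C=\{0\}$ and repeat the following $k$ times: apply Lemma~\ref{lem:far} to $W=C$ to get $u$, and replace $C$ by $C\cup(u\oplus C)$. We have $u\notin C$, since $\agr(u,u)=\ell\ge3k$. As $u\oplus u=0$, the new set is a subgroup of twice the size. Each added word $u\oplus w$ has exactly $\agr(u,w)<3k$ zero letters, as required. The total time is $\sum_{j<k}O((2^j+q)\ell)=O((2^k+kq)\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
(i) Let $k=\lceil\log m\rceil$, and let $q$ be the power of two with $3d\le q<6d$. Keep $m$ words of the code from Lemma~\ref{lem:double}. The agreement is less than $3k\le qk/d=\ell/d$. The time bound follows from $2^k<2m$ and $k\le m$.

(ii) Here $d\ge2$, so there is a prime $q$ with $cd<q<2cd$, which trial division finds in time $O(q^2)$. There are $q^c\ge d^c\ge m$ polynomials of degree less than $c$ over $\mathbb Z_q$. Take $m$ of them, and turn each polynomial $p$ into the word $(p(0),\dots,p(q-1))$. Two of these words agree only at roots of the difference of their polynomials, hence in fewer than $c<q/d$ positions. Each letter is computed in time $O(c)$, and $c<q$.
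\end{proof}

\section{$(L,f)$-Replacement Path Covering}

It remains to turn the labels into subgraphs.

\begin{proposition}\label{prop:cover}
Let $G$ have $m$ edges and let $b=\min\{L,f\}$. Given a code with $m$ words, of length $\ell$ over $q$ letters, with agreement less than $\ell/(Lf)$, one can compute in time $O(m\cdot\CV(\cG))$ an $(L,f)$-\RPC{} $\cG$ of $G$ with
\[
\ell q\le\CV(\cG)\le\ell(q+1)^b.
\]
\end{proposition}

\begin{proof}
Give each edge $e$ its own word of the code, and let $h_i(e)$ be the $i$th letter of that word. For every $i\in[\ell]$ and every $S\subseteq\Sigma_q$ with $|S|\le b$, put into $\cG$ the subgraph $G_{i,S}$ with edge set
\[
\{e:h_i(e)\notin S\}\ \text{ if } f\le L,
\qquad\qquad
\{e:h_i(e)\in S\}\ \text{ if } L<f.
\]
There are at least $q$ sets $S$. There are at most $(q+1)^b$, since each can be written as a $b$-tuple of letters and blanks. To output $G_{i,S}$, mark the letters of $S$ in a table, scan the edges, and erase the marks. This takes time $O(b+m)=O(m)$.

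Now let $P$ and $F$ be any disjoint sets of edges with $|P|\le L$ and $|F|\le f$. There are at most $Lf$ pairs $(e,e')\in P\times F$, and each has $h_i(e)=h_i(e')$ for fewer than $\ell/(Lf)$ positions $i$. So some position $i$ satisfies $h_i(P)\cap h_i(F)=\emptyset$. Take $S=h_i(F)$ if $f\le L$, and $S=h_i(P)$ otherwise. Then $|S|\le b$, and $G_{i,S}$ contains every edge of $P$ and no edge of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:cover} to the code of Theorem~\ref{thm:codes} with $d=Lf$. In part (i), we have $q+1\le6Lf$ and $\ell\le6Lf\lceil\log m\rceil$. In part (ii), we have $d\ge a\ge m^{1/c}$, and both $\ell$ and $q+1$ are at most $2cLf$. In each part, $\ell(q+1)^b$ is within the claimed bound. Computing the code takes time $O(m\ell q)=O(m\cdot\CV(\cG))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KP}]
Take $\alpha=12$. The first case follows from Theorem~\ref{thm:main}(ii). In the other three cases, Theorem~\ref{thm:main}(i) and $\lceil\log m\rceil\le2\log m$ give
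\[
\CV(\cG)\le(12Lf)^{b+1}\log m\le\min\bigl\{(12Lf)^{b+2}\log m,\ (12Lf\log m)^{b+1}\bigr\}.
\]
The time $O(m\cdot\CV(\cG))$ is within both time bounds.
\end{proof}

\paragraph{A useful property when $L\ge f$.}
The distance sensitivity oracle of \cite{KP24} must also locate the subgraphs that are relevant to a given fault set $F$. The proof of Proposition~\ref{prop:cover} names them: they are $G_{i,h_i(F)}$ for $i\in[\ell]$. All of them avoid $F$, and every path in $G\setminus F$ with at most $L$ edges lies in one of them. There are $\ell=O(Lf\log m)$ such subgraphs, and their indices are read from the code with at most $f\ell$ look-ups.

\appendix
\section{Comparison with \cite{KP24}, \cite{Bsh15} and \cite{BCCCS26}}\label{sec:comparison}

\paragraph{The original proof.}
Proposition~\ref{prop:cover} merges three steps of \cite{KP24}: from a code to a Hit and Miss hash family, from that family to a Boolean one, and from there to subgraphs. The real difference is the code. Lemmas~\ref{lem:far} and~\ref{lem:double} replace the Algebraic-Geometric codes, the algorithm that computes them, and the concatenation. The resulting code has length $O(Lf\log m)$ and serves for all parameters. This saves a factor of order $Lf$ in the second and third bounds of Theorem~\ref{thm:KP}, and removes the $m^{o(1)}$ factor from the running time.

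\paragraph{Cover-free families.}
The family in Proposition~\ref{prop:cover} separates all small disjoint sets $P$ and $F$, so it is a cover-free family. Bshouty \cite{Bsh15} constructs such families in linear time by the same reduction, with a better dependence on $b$ than we state. Bshouty and Gabizon \cite{BG17} make the size almost optimal by a longer argument.

Both works take their codes from Porat and Rothschild \cite{PR11}, who derandomize a random linear code over a finite field. That proof bounds the expected number of low-weight codewords by the Chernoff bound and the $q$-ary entropy function. It then fixes the generator matrix entry by entry, using conditional expectations that are sums of binomial tails. To reach its running time, it traverses the messages in Gray code order and approximates the binomial terms. A further entropy estimate in \cite{Bsh15} extracts the required parameters.

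Our construction also derandomizes a random linear code, but it does not aim to meet the Gilbert--Varshamov bound exactly. All of the steps above are then replaced by the one inequality in Lemma~\ref{lem:far}, and the algorithm needs only XOR and the addition and comparison of small integers.

\paragraph{Recent work on coverings.}
For $f=o(\log L)$, Bil\`o, Chechik, Choudhary, Cohen and Schirneck \cite{BCCCS26} derandomize a forest of sampling trees by conditional expectations. They obtain covering value $\widetilde O(fL^{f+o(1)})$ and very fast queries, which improves on Theorem~\ref{thm:KP} in those respects, and they extend the construction to $f=o(\log n)$ on $n$-vertex graphs. Their algorithm needs the answers to all $O(n^2m^f)$ queries in advance, so it has neither the range nor the running time of Theorem~\ref{thm:KP}. Bil\`o, Choudhary, Cohen and Schirneck \cite{BCCS26} determine the optimal covering value for $f=O(L)$ up to a factor of $O(f^{3/2}\log n)$. Their upper bound is randomized.

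\end{document}
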